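\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Dixmier trace formula for the density of states]{The Dixmier trace formula for the density of states\\ without commutator conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dixmier trace formula for the density of states holds on every non-compact manifold of bounded geometry, for self-adjoint uniformly elliptic operators of any order and for all continuous normalised traces. This removes the volume condition from a theorem of Hekkelman and McDonald. We also remove the commutator hypothesis from their abstract theorem. For Schr\"odinger operators, bounded geometry can be replaced by the condition $|B(x_0,R+1)|=O(|B(x_0,R)|)$, and this growth condition is sharp. We disprove the conjecture of Azamov, McDonald, Sukochev and Zanin that Dixmier measurability implies the existence of the density of states. When the balls form a F\o lner family, existence is instead equivalent to a Weyl law for singular values.
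\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the results in Chapters 5 and 6 of Hekkelman's thesis~\cite{H}, which are based on~\cite{AHMSZ} and~\cite{HM}. The main results are a trace formula for the density of states (DOS) on manifolds in Theorem~\ref{T:main}, its operator theoretical counterpart in Theorem~\ref{T:abstract}, and an answer to the converse question in Theorem~\ref{T:converse}.

Throughout, $M$ is a complete connected Riemannian manifold of infinite volume with a basepoint $x_0$, and $S\to M$ is a Hermitian vector bundle of finite rank. We write
\[
r(x):=d(x_0,x),\qquad V(R):=|B(x_0,R)|,\qquad w(x):=\frac1{1+V(r(x))},
\]
and $M_g$ denotes multiplication by a function $g$. For $v\geq1$, the set $B_v:=\{w\geq 1/v\}$ is the closed ball around $x_0$ of volume $v-1$. A self-adjoint operator $P$ on $L_2(M,S)$ defines Borel measures on $\R$ by
\[
\nu_v(I):=\frac1v\Tr\big(M_{\chi_{B_v}}\chi_I(P)M_{\chi_{B_v}}\big),\qquad v\geq 1.
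\]
We say that $P$ \emph{admits a DOS} $\nu_P$ if these measures are locally finite and $\nu_v(f):=\int f\,d\nu_v$ has a finite limit $\int f\,d\nu_P$ as $v\to\infty$ for each $f\in C_c(\R)$. This implies that $P$ has \emph{finite upper density}, by which we mean that
\[
\kappa(\Lambda):=\sup_{v\geq1}\nu_v([-\Lambda,\Lambda])<\infty,\qquad \Lambda>0.
\]
The Dixmier trace formula for the DOS is the identity
\begin{equation}\label{eq:formula}
\Tr_\omega(f(P)M_w)=\int_\R f\,d\nu_P,\qquad f\in C_c(\R).
\end{equation}

A formula of this kind was first proved by Azamov, McDonald, Sukochev and Zanin~\cite{AMSZ}, for Schr\"odinger operators with bounded potentials on $\R^d$, $d\geq2$. To our knowledge, the best result on manifolds is that of Hekkelman and McDonald~\cite[Theorem~1.3]{HM}, \cite[Chapter~6]{H}. It gives~\eqref{eq:formula} for lower-bounded uniformly elliptic operators of order two, on manifolds of bounded geometry with Property~(D). In the formulation of~\cite{H}, this property asks that $V\in C^2$, that $V'/V\in L_2[1,\infty)$ and that $V''/V'\to0$. It forces $\log V(R)=O(R^{1/2})$, so that it excludes hyperbolic space, for example. We will use two weaker conditions.

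\begin{defn}
The manifold $M$ has \emph{Property (E)} if $V(R+1)=O(V(R))$ as $R\to\infty$. It has \emph{Property (F)} if $V(R+1)/V(R)\to1$.
\end{defn}

Applying the Cauchy--Schwarz inequality to $\int_R^{R+1}V'/V$ shows that (D) implies (F), and clearly (F) implies (E). By the Bishop--Gromov inequality, (E) holds whenever the Ricci curvature is bounded below.

\begin{defn}
A self-adjoint operator $P$ on $L_2(M,S)$ is \emph{admissible} if it is of one of the following types.
\begin{enumerate}
\item[(a)] $M$ and $S$ have bounded geometry, and $P$ is a uniformly elliptic differential operator of order $m\geq1$ with $C^\infty$-bounded coefficients. In the notation of~\cite{H}, $P\in EBD^m(M,S)$.
\item[(b)] $P=\nabla^*\nabla+Q$, where $\nabla$ is a metric connection on $S$, and $Q$ is a locally integrable self-adjoint section of $\operatorname{End}(S)$ which is bounded below. The operator is defined by closing its quadratic form on $C_c^\infty(M,S)$.
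\end{enumerate}
\end{defn}

Operators of type (a) need not be semibounded, and type (b) involves no assumption on curvature or injectivity radius. Our main theorem is the following. The notation for eigenvalues and traces is recalled in Section~\ref{S:prelim}.

\begin{thm}\label{T:main}
Let $M$ have Property (E) and let $P$ be admissible. Then $f(P)M_w\in\Lc_{1,\infty}$ for all $f\in C_c(\R)$ if and only if $P$ has finite upper density. In that case, for every bounded Borel function $f$ of compact support,
\begin{equation}\label{eq:main}
\sum_{k=0}^{n-1}\lambda(k,f(P)M_w)=\int_1^n\nu_v(f)\,\frac{dv}v+O(1),\qquad n\to\infty.
\end{equation}
If $P$ admits a DOS, then every continuous normalised trace $\varphi$ on $\Lc_{1,\infty}$ satisfies
\[
\varphi(f(P)M_w)=\int_\R f\,d\nu_P,\qquad f\in C_c(\R).
\]
For operators of type (a), Property (E) and finite upper density hold automatically.
\end{thm}

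Thus for uniformly elliptic operators in bounded geometry, \eqref{eq:main} holds with no further hypothesis. It computes every Dixmier trace of $f(P)M_w$ whether or not the DOS exists.

As in~\cite{HM}, the geometric theorem is derived from an abstract one. For a positive bounded operator $W$ we put
\[
E_v:=\chi_{[1/v,\infty)}(W),\qquad \tau_v(T):=\frac1v\Tr(E_vTE_v),\qquad v>0.
\]

\begin{thm}\label{T:abstract}
Let $W$ be a positive bounded operator. Let $T$ be a finite linear combination of positive bounded operators $A$, each of which satisfies $A^sW\in\Lc_{1,\infty}$ for some $0<s<1$. Then $E_vTE_v$ is trace-class, $\tau_v(T)$ is bounded on $v\geq1$, and
\begin{equation}\label{eq:abstract}
\sum_{k=0}^{n-1}\lambda(k,TW)=\int_1^n\tau_v(T)\,\frac{dv}v+O(1),\qquad n\to\infty.
\end{equation}
If $\tau_v(T)\to c$ as $v\to\infty$, then $\varphi(TW)=c$ for every continuous normalised trace $\varphi$.
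\end{thm}

The abstract theorem in~\cite[Theorem~1.4]{HM} gives the last assertion for Dixmier traces and $T=e^{-tP}$. It assumes that $e^{-tP}W\in\Lc_{1,\infty}$ and $e^{-tP}[P,W]\in\Lc_1$ for all $t>0$, and Property~(D) serves to verify the second assumption. Commutator conditions also appear in the zeta function formulas of~\cite{CGRS}. Theorem~\ref{T:abstract} with $A=e^{-tP}$ and $s=\frac12$ shows that the second assumption can be deleted. Likewise, the theorem applies to $T=f(P)$, $f\in C_c(\R)$, for an \emph{arbitrary} self-adjoint $P$, as soon as all the operators $f(P)W$ lie in $\Lc_{1,\infty}$. The range $s<1$ is optimal, see Remark~\ref{R:endpoint}. If $W$ itself lies in $\Lc_{1,\infty}$, then \eqref{eq:abstract} is essentially a case of the theorem of Kalton, Lord, Potapov and Sukochev on modulated operators~\cite{KLPS}. The point here is that $W$ need not be compact.

It was conjectured in~\cite[Section~1]{AMSZ} that a Schr\"odinger operator $H$ on $\R^d$ with bounded potential admits a DOS whenever all the operators $f(H)M_{\langle x\rangle}^{-d}$ are Dixmier measurable, where $\langle x\rangle=(1+|x|^2)^{1/2}$. This is recorded as open in~\cite[Chapter~5]{H}. The conjecture is false, but it becomes true when measurability is replaced by a Weyl law.

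\begin{thm}\label{T:converse}
\leavevmode
\begin{enumerate}
\item Let $d\geq1$ and $H=-\Delta+\cos(\log\langle x\rangle)$ on $L_2(\R^d)$. For each $f\in C_c(\R)$, all continuous normalised traces take the same value on $f(H)M_{\langle x\rangle}^{-d}$. Yet $H$ does not admit a DOS.
\item Let $M$ have Property (F) and let $P$ be admissible. Then $P$ admits a DOS if and only if, for every $f\in C_c(\R)$, the operator $f(P)M_w$ is compact and $k\,\mu(k,f(P)M_w)$ has a finite limit. In that case
\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}k\,\mu(k,f(P)M_w)=\int_\R|f|\,d\nu_P .
\end{equation}
\end{enumerate}
\end{thm}

The next theorem shows that the rate of growth allowed in Theorem~\ref{T:main} is the best possible, and that (F) cannot be replaced by (E) in Theorem~\ref{T:converse}. We do not claim that these properties are necessary on each individual manifold.

\begin{thm}\label{T:sharp}
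Let $\gamma:[0,\infty)\to[1,\infty)$ tend to infinity. There are two complete metrics of infinite volume on $\R\times\mathbb S^1$, for each of which $P=-\Delta_g$ admits a DOS, and a function $f\in C_c(\R)$, such that:
\begin{enumerate}
\item for the first metric, $V(R+1)=O(\gamma(R)V(R))$ and $f(P)M_w\notin\Lc_{1,\infty}$;
\item for the second metric, Property (E) holds and \eqref{eq:weyl} fails.
\end{enumerate}
\end{thm}

After the preliminaries, Theorems~\ref{T:abstract}, \ref{T:main} and~\ref{T:converse} are proved in Sections~\ref{S:abstract}, \ref{S:manifolds} and~\ref{S:measurability}. In Section~\ref{S:Roe} we obtain a Dixmier trace formula for Roe's index without assuming that a DOS exists. Section~\ref{S:example} contains the proof of Theorem~\ref{T:sharp}, and Section~\ref{S:discrete} removes the growth condition from the discrete theorem of~\cite{AHMSZ}.

\section{Preliminaries}\label{S:prelim}

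\subsection{Operator theory}
Hilbert spaces are separable and infinite-dimensional, and inner products are linear in the second variable. For a compact operator $T$, we write $\lambda(k,T)$, $k\geq0$, for its eigenvalues, counted with algebraic multiplicity and ordered by non-increasing modulus. We put $\mu(k,T):=\lambda(k,|T|)$. The ideal $\Lc_{1,\infty}$ is defined by the quasi-norm $\|T\|_{1,\infty}:=\sup_k(k+1)\mu(k,T)$, and $\|\cdot\|_2$ is the norm of the Hilbert--Schmidt class $\Lc_2$.

The number $N(t,T):=\#\{k:\mu(k,T)>t\}$ is the least codimension of a closed subspace on which $\|T\xi\|\leq t\|\xi\|$. It satisfies
\[
N(t_1+t_2,T_1+T_2)\leq N(t_1,T_1)+N(t_2,T_2),\qquad N(t,T)\leq t^{-2}\|T\|_2^2,
\]
and $\|T\|_{1,\infty}=\sup_{t>0}tN(t,T)$. In particular,
\begin{equation}\label{eq:interp}
\|T\|_2^2=\int_0^{\|T\|}2tN(t,T)\,dt\leq2\|T\|\,\|T\|_{1,\infty}.
\end{equation}

A trace on $\Lc_{1,\infty}$ is a unitarily invariant linear functional. It is normalised if it takes the value $1$ on $\diag\{\frac1{k+1}\}$. An extended limit $\omega$ is a state on $\ell_\infty$ which vanishes on $c_0$. Each extended limit gives a continuous normalised trace, the Dixmier trace
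\[
\Tr_\omega(T):=\omega\Big(\Big\{\frac1{\log(n+2)}\sum_{k=0}^n\lambda(k,T)\Big\}_{n\geq0}\Big).
\]
The operator $T$ is Dixmier measurable if this number does not depend on $\omega$, that is, if the sequence in braces converges. We need four known results.
\begin{enumerate}
\item[(T1)] The map $T\mapsto\{\sum_{k<n}\lambda(k,T)\}_{n}$ is linear on $\Lc_{1,\infty}$ modulo bounded sequences~\cite[Lemma~5.7.5]{LSZ}.
\item[(T2)] If $T\in\Lc_{1,\infty}$ and $\sum_{k<n}\lambda(k,T)=O(1)$, then every trace vanishes on $T$~\cite[Section~5.7]{LSZ}; see also~\cite[Section~2]{Ponge}. Hence traces vanish on finite-rank operators, and continuous traces vanish on those $T$ with $\mu(k,T)=o(1/k)$.
\item[(T3)] For positive bounded $X,Y$ and $q>1$ we have $\sup_k(k+1)\mu(k,XY)^q\leq e\|X^qY^q\|_{1,\infty}$. This is the Araki--Lieb--Thirring inequality~\cite{Kosaki}, in the form used in~\cite[Section~3]{HM}.
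\item[(T4)] For bounded self-adjoint $X,Y$ and a Lipschitz function $g$ we have $\|g(X)-g(Y)\|_2\leq\operatorname{Lip}(g)\|X-Y\|_2$~\cite{BS}.
\end{enumerate}

\subsection{Admissible operators}
We abbreviate
\[
\chi_R:=M_{\chi_{B(x_0,R)}},\qquad F_\Lambda:=\chi_{[-\Lambda,\Lambda]}(P).
\]
Metric spheres have measure zero, so $V$ is an increasing homeomorphism of $[0,\infty)$. For $W=M_w$ we have $\chi_R=E_{1+V(R)}$ and $\nu_v(f)=\tau_v(f(P))$. In particular, $\kappa(\Lambda)=\sup_{R\geq0}\|\chi_RF_\Lambda\|_2^2/(1+V(R))$.

For operators of type (a) we use the following standard facts, see~\cite{Kordyukov} and~\cite[Appendix~1]{Shubin}. The domain of $P^l$ is the Sobolev space $H^{lm}$, with equivalent norms, and it embeds into the bounded continuous sections if $lm>\frac12\dim M$. For some $r_0\leq\frac13$ there is a cover of $M$ by balls $U_j=B(y_j,r_0)$ such that the balls $U_j'=B(y_j,2r_0)$ have bounded overlap. It carries a subordinate partition of unity $\{\psi_j\}$ whose derivatives of each order are uniformly bounded. Finally, uniformly in $j$,
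\begin{equation}\label{eq:interior}
\|u\|_{H^m(U_j)}\leq C\big(\|u\|_{L_2(U_j')}+\|Pu\|_{L_2(U_j')}\big).
\end{equation}

\begin{lem}\label{L:typea}
If $P$ is of type (a), then $M$ has Property (E), and $\kappa(\Lambda)$ is finite and grows at most polynomially.
\end{lem}
\begin{proof}
The Ricci curvature is bounded below, so (E) holds. For $lm>\frac12\dim M$ and $\Lambda\geq1$ we have $\sup_x|(F_\Lambda u)(x)|\leq C\Lambda^l\|u\|$. By duality, an orthonormal basis $\{e_i\}$ of the range of $F_\Lambda$ satisfies $\sum_i|e_i(x)|^2\leq\operatorname{rank}(S)\,C^2\Lambda^{2l}$. Now integrate over $B(x_0,R)$.
\end{proof}

The next lemma contains the two forms of locality that we use. For a bounded continuous function $\beta:[0,\infty)\to\R$, put $\osc(\beta):=\sup_{|s-t|\leq1}|\beta(s)-\beta(t)|$.

\begin{lem}\label{L:local}
For each admissible $P$ there is a constant $C_0\geq1$ with the following properties.
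\begin{enumerate}
\item For each $R\geq0$ there is a function $\phi_R$ with $\chi_R\leq M_{\phi_R}\leq\chi_{R+1}$ such that
\[
\big\||P|^{1/2}(\phi_Ru)\big\|\leq C_0\big(\|\chi_{R+1}u\|+\|\chi_{R+1}Pu\|\big),\qquad u\in\dom P.
\]
\item For each bounded continuous $\beta$ we have $\|[(P+i)^{-1},M_{\beta\circ r}]\|\leq C_0\osc(\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be of type (a). Take for $\phi_R$ the sum of those $\psi_j$ for which $U_j$ meets $B(x_0,R)$. For these $j$ we have $U_j'\subseteq B(x_0,R+1)$. Bounded overlap and~\eqref{eq:interior} give
\[
\|P(\phi_Ru)\|^2\leq C\sum_j\|P(\psi_ju)\|^2\leq C'\big(\|\chi_{R+1}u\|^2+\|\chi_{R+1}Pu\|^2\big),
\]
where the sum runs over the same $j$. Since $|\lambda|^{1/2}\leq1+|\lambda|$, this proves (1).

For (2), put $\phi:=\sum_j\beta(r(y_j))\psi_j$. For each fixed $x$ we have
\[
\phi-\beta(r(x))=\sum_j\big(\beta(r(y_j))-\beta(r(x))\big)\psi_j .
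\]
Evaluating and differentiating at $x$ shows that $|\phi-\beta\circ r|\leq\osc(\beta)$, and that the derivatives of $\phi$ of orders $1,\dots,m$ are bounded by $C\osc(\beta)$. Thus $\|[P,M_\phi]\|_{H^m\to L_2}\leq C\osc(\beta)$, and (2) follows from
\[
[(P+i)^{-1},M_\phi]=-(P+i)^{-1}[P,M_\phi](P+i)^{-1}.
\]

Let $P$ be of type (b). Choose $c\geq0$ with $Q+c\geq0$, and let $\mathfrak q$ be the form of $P+c$. Multiplication by a bounded real Lipschitz function $\phi$ preserves the form domain. For $u\in\dom P$, the Leibniz rule gives the IMS localisation formula
\[
\mathfrak q(\phi u,\phi u)=\Re\langle\phi^2u,(P+c)u\rangle+\big\||d\phi|u\big\|^2 .
\]
Taking $\phi_R:=\min\{1,(R+1-r)_+\}$ and using $|P|\leq P+2c$, we obtain (1).

For (2), put $\phi(x):=\int_0^1\beta(r(x)+t)\,dt$. Both $|\phi-\beta\circ r|$ and $|d\phi|$ are at most $\osc(\beta)$. With $u=(P+i)^{-1}\xi$ and $u'=(P-i)^{-1}\xi'$, we have
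\[
\langle\xi',[(P+i)^{-1},M_\phi]\xi\rangle=\mathfrak q(\phi u',u)-\mathfrak q(u',\phi u)=\langle d\phi\otimes u',\nabla u\rangle-\langle\nabla u',d\phi\otimes u\rangle.
\]
Since $\|\nabla u\|^2\leq\mathfrak q(u,u)\leq C\|\xi\|^2$, and likewise for $u'$, this proves (2).
\end{proof}

\section{Proof of Theorem~\ref{T:abstract}}\label{S:abstract}

We avoid zeta functions, and compare $W$ directly with $(W-\frac1n)_+$. The only inequalities needed are between functions of $W$. They are preserved by $Y\mapsto A^{1/2}YA^{1/2}$, which is why no commutator appears.

\begin{prop}\label{P:positive}
Let $A$ and $W$ be positive bounded operators with $A^sW\in\Lc_{1,\infty}$ for some $0<s<1$. Then $\tau_v(A)$ is finite for $v>0$ and bounded on $v\geq1$, and \eqref{eq:abstract} holds for $T=A$.
\end{prop}
\begin{proof}
Increasing $s$ preserves the hypothesis, so we assume that $\frac12<s<1$. Put $p:=1/s$ and $K:=(e\|A^sW\|_{1,\infty})^p$. By (T3) with $q=2s$,
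\begin{equation}\label{eq:ALT}
\lambda(k,A^{1/2}W^pA^{1/2})=\mu(k,A^{1/2}W^{p/2})^2\leq K(k+1)^{-p}.
\end{equation}
Define the positive compact operators
\[
X:=A^{1/2}WA^{1/2},\qquad X_n:=A^{1/2}\big(W-\tfrac1n\big)_+A^{1/2},\quad n\geq1.
\]
The operators $X$ and $AW$ have the same non-zero eigenvalues, with the same multiplicities. Since $0\leq X-X_n\leq\|A\|/n$, the min-max principle gives
\begin{equation}\label{eq:head}
0\leq\lambda(k,AW)-\lambda(k,X_n)\leq\|A\|/n,\qquad k\geq0.
\end{equation}
Next, $(x-\frac1n)_+\leq n^{p-1}x^p$ for $x\geq0$. Thus $X_n\leq n^{p-1}A^{1/2}W^pA^{1/2}$, and \eqref{eq:ALT} gives
\begin{equation}\label{eq:tail}
\lambda(k,X_n)\leq Kn^{p-1}(k+1)^{-p},\qquad\text{so that}\qquad\sum_{k\geq n}\lambda(k,X_n)\leq\frac K{p-1}.
\end{equation}
In particular, $X_n$ is trace-class. Summing \eqref{eq:head} over $k<n$ and using \eqref{eq:tail}, we find
\[
-\frac K{p-1}\leq\sum_{k<n}\lambda(k,AW)-\Tr(X_n)\leq\|A\|.
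\]
On the other hand, $(W-\frac1n)_+=\int_0^nE_v\,v^{-2}dv$. By Tonelli's theorem,
\[
\Tr(X_n)=\int_0^n\Tr(A^{1/2}E_vA^{1/2})\,\frac{dv}{v^2}=\Tr(X_1)+\int_1^n\tau_v(A)\,\frac{dv}v .
\]
This proves \eqref{eq:abstract}.

Finally, \eqref{eq:head} and \eqref{eq:tail} with $n=k$ show that $\lambda(k,AW)=O(1/k)$. Since $v\tau_v(A)$ is non-decreasing in $v$,
\[
\frac12\tau_n(A)\leq\int_n^{2n}\tau_v(A)\,\frac{dv}v=\sum_{n\leq k<2n}\lambda(k,AW)+O(1)=O(1).
\]
The same monotonicity gives the claims for non-integer $v$.
\end{proof}

By (T1), this proves all of Theorem~\ref{T:abstract} except its last sentence. That sentence is the case $h=0$ of the following lemma.

\begin{lem}\label{L:traces}
Let $T$ and $W$ be as in Theorem~\ref{T:abstract}. Suppose that $\tau_v(T)=c+h(v)+o(1)$ as $v\to\infty$, where $h$ is bounded and measurable, and $\int_1^nh(v)\frac{dv}v=O(1)$. Then $\varphi(TW)=c\,\varphi(\diag\{\frac1{k+1}\})$ for every continuous trace $\varphi$.
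\end{lem}
\begin{proof}
Put
\[
a_k:=\int_{k+1}^{k+2}\big(\tau_v(T)-c-h(v)\big)\frac{dv}v=o(1/k),\qquad b_k:=\frac c{k+1}+a_k .
\]
By \eqref{eq:abstract}, $\sum_{k<n}\lambda(k,TW)=\sum_{k<n}b_k+O(1)$. The last sum differs from $\sum_{k<n}\lambda(k,\diag b)$ by at most $2n$ terms, each of which is $O(1/n)$. Hence (T1) and (T2) give $\varphi(TW)=\varphi(\diag b)$ and $\varphi(\diag a)=0$.
\end{proof}

\begin{rem}\label{R:endpoint}
Theorem~\ref{T:abstract} is false for $s=1$, even for commuting operators. For $A=W=\diag\{(k+1)^{-1/2}\}$ we have $\Tr_\omega(AW)=1$, whereas $\tau_v(A)=v^{-1}\sum_{1\leq j\leq v^2}j^{-1/2}\to2$.
\end{rem}

\section{Manifolds with Property (E)}\label{S:manifolds}

In this section $W=M_w$. To apply Theorem~\ref{T:abstract} we need a Cwikel-type estimate. In~\cite{HM} such an estimate is assembled from uniform estimates in coordinate charts, which are not available for type (b). Instead, we improve the Hilbert--Schmidt bound given by $\kappa$ through an iteration over the radius.

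\begin{prop}\label{P:cwikel}
Let $M$ have Property (E), and let $P$ be admissible with finite upper density. There is a constant $C$ such that for all $\Lambda\geq1$, $v\geq1$ and $t>0$, with $K:=C\kappa(C\Lambda^2)$, we have
\begin{align}
N(t,E_vF_\Lambda)&\leq Kv\,t^{-1/2},\label{eq:cw1}\\
N(t,WE_vF_\Lambda)&\leq K(v/t)^{1/2},\label{eq:cw2}\\
\|WF_\Lambda\|_{1,\infty}&\leq K.\label{eq:cw3}
\end{align}
\end{prop}
\begin{proof}
Choose $G\geq1$ such that $1+V(R+1)\leq G(1+V(R))$ for all $R\geq0$. Put
\[
\delta:=(2G)^{-2},\qquad\Lambda':=(4C_0\Lambda/\delta)^2,\qquad F:=F_\Lambda,\qquad F':=F_{\Lambda'}.
\]
For any $\xi$ we have $\|\chi_RF\xi\|\leq\|F'\phi_RF\xi\|+\|(1-F')\phi_RF\xi\|$. By Lemma~\ref{L:local}(1), therefore,
\begin{equation}\label{eq:split}
\|\chi_RF\xi\|\leq\|F'\chi_{R+1}(\phi_RF\xi)\|+\frac\delta{4\Lambda}\Big(\|\chi_{R+1}F\xi\|+\|\chi_{R+1}F(PF\xi)\|\Big).
\end{equation}
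Fix $t>0$. Since $\|PF\|\leq\Lambda$, each of the inequalities
\[
\|\chi_{R+1}F\xi\|\leq t\|\xi\|,\qquad\|\chi_{R+1}F(PF\xi)\|\leq t\Lambda\|\xi\|
\]
holds on a subspace of codimension at most $N(t,\chi_{R+1}F)$. The inequality
\[
\|F'\chi_{R+1}(\phi_RF\xi)\|\leq\tfrac\delta2\|\phi_RF\xi\|\leq\tfrac\delta2\|\chi_{R+1}F\xi\|
\]
holds on a subspace of codimension at most $N(\frac\delta2,F'\chi_{R+1})\leq4\delta^{-2}\|F'\chi_{R+1}\|_2^2$. On the intersection of these three subspaces, \eqref{eq:split} gives $\|\chi_RF\xi\|\leq\delta t\|\xi\|$. Hence
\[
N(\delta t,\chi_RF)\leq2N(t,\chi_{R+1}F)+4\delta^{-2}\kappa(\Lambda')\big(1+V(R+1)\big).
\]
The non-increasing function $y(t):=\sup_{R\geq0}N(t,\chi_RF)/(1+V(R))$ thus satisfies
\[
y(1)=0,\qquad y(\delta t)\leq2G\,y(t)+4G\delta^{-2}\kappa(\Lambda').
\]
By induction, $y(\delta^j)\leq4G\delta^{-2}\kappa(\Lambda')\sum_{i<j}(2G)^i$, and this sum is at most $(2G)^j=\delta^{-j/2}$. For $\delta^j\leq t<\delta^{j-1}$ we have $y(t)\leq y(\delta^j)$. This gives \eqref{eq:cw1}, with $K_1:=4G\delta^{-5/2}\kappa(\Lambda')$ in place of $K$.

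For \eqref{eq:cw2}, put $v_j:=2^{-j}v$ and $t_j:=2^{-j/2}t/4$, so that $\sum_{j\geq0}t_j\leq t$. Since $E_u=0$ for $u<1$, we have a finite sum
\[
WE_vF=\sum_{j\geq0}W(E_{v_j}-E_{v_{j+1}})\,E_{v_j}F,\qquad\|W(E_{v_j}-E_{v_{j+1}})\|\leq2/v_j .
\]
Consequently
\[
N(t,WE_vF)\leq\sum_{j\geq0}N(t_jv_j/2,E_{v_j}F)\leq K_1\sum_{j\geq0}(2v_j/t_j)^{1/2}=K_1(8v/t)^{1/2}\sum_{j\geq0}2^{-j/4}.
\]

Finally, $\|W(1-E_v)\|\leq1/v$. Hence $WF$ is compact, and $N(t,WF)\leq N(t/2,WE_{2/t}F)$ for $0<t\leq1$. As $\|WF\|\leq1$, the estimate \eqref{eq:cw3} follows from \eqref{eq:cw2} after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $f(P)W\in\Lc_{1,\infty}$ for all $f\in C_c(\R)$. Taking $f=1$ on $[-\Lambda,\Lambda]$ gives $WF_\Lambda\in\Lc_{1,\infty}$. By \eqref{eq:interp},
\[
\|E_vF_\Lambda\|_2^2\leq2\|E_vF_\Lambda\|_{1,\infty}\leq2v\|WF_\Lambda\|_{1,\infty},
\]
so $P$ has finite upper density.

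Conversely, suppose that $P$ has finite upper density. If $f\geq0$ is bounded, Borel and supported in $[-\Lambda,\Lambda]$, then $f(P)^{1/2}W=f(P)^{1/2}F_\Lambda W\in\Lc_{1,\infty}$ by \eqref{eq:cw3}. A general $f$ is a linear combination of four such functions. Thus $f(P)W\in\Lc_{1,\infty}$, and Theorem~\ref{T:abstract} applies to $T=f(P)$. The assertion about type (a) is Lemma~\ref{L:typea}.
\end{proof}

\begin{cor}\label{C:rapid}
Let $P$ be of type (a), and let $f$ be a Borel function such that $\langle\lambda\rangle^lf(\lambda)$ is bounded for every $l$. Then $f(P)M_w\in\Lc_{1,\infty}$ and \eqref{eq:main} holds.
\end{cor}
\begin{proof}
Write $Wf(P)=\sum_{j\geq1}T_j$, where $T_j:=WF_j\,f(P)\chi_{[j-1,j)}(|P|)$. By \eqref{eq:cw3} and Lemma~\ref{L:typea}, the sequence $\|T_j\|_{1,\infty}$ decays rapidly. Since
\[
N(t,Wf(P))\leq\sum_{j\geq1}N\Big(\frac t{2j^2},T_j\Big)\leq\frac2t\sum_{j\geq1}j^2\|T_j\|_{1,\infty},
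\]
we get $Wf(P)\in\Lc_{1,\infty}$. This applies equally to $\bar f$, and to $f^{1/2}$ if $f\geq0$. Now take adjoints and use Theorem~\ref{T:abstract}.
\end{proof}

For example, on a non-compact homogeneous Riemannian manifold the kernel of $f(-\Delta)$ is constant on the diagonal. The DOS then exists, and \eqref{eq:formula} holds. This includes all hyperbolic spaces.

\section{Measurability and the existence of the DOS}\label{S:measurability}

In the setting of Theorem~\ref{T:main}, formula \eqref{eq:main} shows that $f(P)M_w$ is Dixmier measurable if and only if the logarithmic mean $\frac1{\log n}\int_1^n\nu_v(f)\frac{dv}v$ converges. In~\cite[Chapter~5]{H}, a diagonal operator on $\ell_2(\mathbb N)$ which oscillates on a logarithmic scale is used to separate such convergence from the existence of the DOS. Our potential carries this idea over to Schr\"odinger operators.

\begin{proof}[Proof of Theorem~\ref{T:converse}(1)]
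Put $Q(x):=\cos(\log\langle x\rangle)$ and $W:=M_{\langle x\rangle}^{-d}$. The operator $H\geq-1$ is of type (a), and $\langle x\rangle^{-d}\leq Cw(x)$. By Proposition~\ref{P:cwikel}, Theorem~\ref{T:abstract} applies to this $W$ and $T=f(H)$, $f\in C_c(\R)$. Let $\nu_{-\Delta}$ be the DOS of the free Laplacian. Its support is $[0,\infty)$ and its Laplace transform is $(4\pi t)^{-d/2}$. Define
\[
\Phi_f(a):=\int f(\lambda+a)\,d\nu_{-\Delta}(\lambda),\qquad h_f(\theta):=d\int_0^\infty\Phi_f(\cos(\theta-s))\,e^{-sd}\,ds .
\]
We claim that
\begin{equation}\label{eq:periodic}
\frac1{V(R)}\Tr(\chi_Rf(H)\chi_R)=h_f(\log R)+o(1),\qquad R\to\infty.
\end{equation}

The Feynman--Kac formula (see~\cite{Simon}) gives
\[
e^{-tH}(x,x)=(4\pi t)^{-d/2}\,\mathbb E\exp\Big(-\int_0^tQ(x+b_s)\,ds\Big),
\]
where $b$ is the Brownian bridge from $0$ to $0$ in time $t$ associated with $\Delta$. Since $Q$ is bounded and $\nabla Q\to0$ at infinity, dominated convergence gives $e^{-tH}(x,x)=(4\pi t)^{-d/2}e^{-tQ(x)}+o(1)$ as $|x|\to\infty$. Averaging over $B(0,R)$ with the substitution $|x|=Re^{-s}$ proves \eqref{eq:periodic} for $f(\lambda)=e^{-t\lambda}$. Given $f\in C_c(\R)$ and $\varepsilon>0$, the Weierstrass theorem provides a polynomial $p$ with
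\[
|f(\lambda)-e^{-\lambda}p(e^{-\lambda})|\leq\varepsilon e^{-\lambda},\qquad\lambda\geq-1.
\]
Replacing $f$ by $e^{-\lambda}p(e^{-\lambda})$ changes both sides of \eqref{eq:periodic} by $O(\varepsilon)$, uniformly in $R$. This proves the claim.

The function $h_f$ is $2\pi$-periodic and satisfies $h_f(\theta)+\frac1dh_f'(\theta)=\Phi_f(\cos\theta)$. If $f\geq0$ is non-zero and supported in $[-1,0]$, then $\Phi_f(1)=0<\Phi_f(-1)$. So $h_f$ is not constant, and by \eqref{eq:periodic} the DOS does not exist.

On the other hand, $E_v=\chi_R$ when $\langle R\rangle^d=v$. For every $f\in C_c(\R)$, \eqref{eq:periodic} therefore gives
\[
\tau_v(f(H))=V(1)\,h_f\big(\tfrac1d\log v\big)+o(1).
\]
Let $\bar h_f$ be the mean of $h_f$ over a period. Then $\int_1^n(h_f(\frac1d\log v)-\bar h_f)\frac{dv}v=O(1)$. By Lemma~\ref{L:traces}, $\varphi(f(H)W)=V(1)\bar h_f$ for every continuous normalised trace $\varphi$.
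\end{proof}

We turn to the Weyl law. On $\R^d$, related asymptotics in terms of the integrated DOS go back to the work of Alama, Deift and Hempel on eigenvalues in spectral gaps~\cite{ADH}. The moment argument below is modelled on Widom's proof of the Szeg\H{o} limit theorem~\cite{Widom}.

For the rest of this section, let $W=M_w$, let $M$ have Property (F), and let $P$ be admissible with finite upper density. The formula
\[
\sigma(I\times J):=\|\chi_I(P)\chi_J(W)\|_2^2
\]
defines a Radon measure on $\R\times(0,1]$. Indeed, on a compact rectangle $I\times J$ it is the joint spectral measure of left multiplication by $P$ and right multiplication by $W$ on $\Lc_2$, taken at the vector $\chi_I(P)\chi_J(W)$. For bounded Borel functions $a$ and $b$ we have $\|a(P)b(W)\|_2^2=\int|a(\lambda)b(y)|^2\,d\sigma(\lambda,y)$. As spheres are null sets, we also have
\begin{equation}\label{eq:sigma}
\sigma\big(I\times(1/v,1]\big)=\sigma\big(I\times[1/v,1]\big)=v\,\nu_v(I),\qquad v\geq1.
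\end{equation}

\begin{lem}\label{L:counting}
Let $f\in C_c(\R)$ with $0\leq f\leq1$, and put $c_f(v):=\sigma\{(\lambda,y):vyf(\lambda)>1\}$. Then, for $0\leq\ell<\infty$, we have $k\,\mu(k,f(P)W)\to\ell$ as $k\to\infty$ if and only if $c_f(v)/v\to\ell$ as $v\to\infty$.
\end{lem}
\begin{proof}
Write $A:=f(P)$. Fix $L\geq1$ and put $Y_v:=\min\{vW,L\}$.

\emph{Step 1: $A$ and $Y_v$ almost commute.} We have $Y_v=M_{\beta_v\circ r}$ with $\beta_v(R):=\min\{v/(1+V(R)),L\}$. For $R\leq R'\leq R+1$,
\[
0\leq\beta_v(R)-\beta_v(R')\leq L\Big(1-\frac{1+V(R)}{1+V(R+1)}\Big),
\]
and the difference vanishes unless $1+V(R+1)>v/L$. By Property (F), $\osc(\beta_v)\to0$ as $v\to\infty$. The functions $g\in C_0(\R)$ with $\|[g(P),Y_v]\|\to0$ form a closed $*$-subalgebra. It contains $(\lambda+i)^{-1}$ by Lemma~\ref{L:local}(2), and so it contains $f$. Furthermore, $\|Y_vA\|_{1,\infty}=\|AY_v\|_{1,\infty}\leq v\|AW\|_{1,\infty}$. Hence \eqref{eq:interp} gives
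\begin{equation}\label{eq:almost}
\|AY_v\|_2^2=O(v),\qquad\|[A,Y_v]\|_2^2=o(v).
\end{equation}

\emph{Step 2: a Szeg\H{o} formula.} We claim that if $\psi$ is continuous on $[0,\infty)$ and vanishes near $0$, then
\begin{equation}\label{eq:szego}
\sum_{k\geq0}\psi\big(\mu(k,AY_v)\big)=\int\psi\big(f(\lambda)\min\{vy,L\}\big)\,d\sigma(\lambda,y)+o(v).
\end{equation}
First consider $x^{2j}$, $j\geq1$, in place of $\psi$. The integral is then $\|A^jY_v^j\|_2^2$, which is $O(v)$. The sum is $\|T_j\|_2^2$, where $T_j$ is the alternating product $\cdots(AY_v)^*(AY_v)$ of $j$ factors. Reordering the letters of $T_j$ gives
\[
\|T_j-A^jY_v^j\|_2\leq C_{j,L}\|[A,Y_v]\|_2=o(v^{1/2}),
\]
so \eqref{eq:szego} holds for $x^{2j}$. Now approximate $\psi(x)/x^2$ on $[0,L]$ within $\varepsilon$ by a polynomial in $x^2$. The error on either side of \eqref{eq:szego} is at most $\varepsilon\|AY_v\|_2^2$, and the claim follows from \eqref{eq:almost}.

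\emph{Step 3: counting.} Let $0<\varepsilon<\frac12$ and $v\geq L$. Below, $C$ does not depend on $v$, $L$ or $\varepsilon$. Apply \eqref{eq:szego} to a function $0\leq\psi\leq1$ which is $0$ on $[0,1]$ and $1$ on $[1+\varepsilon,\infty)$. Since $\sigma(\supp f\times[L/v,1])\leq Cv/L$ by \eqref{eq:sigma}, we get
\[
N(1,vAW)\geq N(1,AY_v)\geq c_f\Big(\frac v{1+\varepsilon}\Big)-\frac{Cv}L-o(v).
\]
For an upper bound, note that $vW-Y_v$ is the product of $vWE_{v/L}$ and a contraction. By \eqref{eq:cw2}, $N(\varepsilon,A(vW-Y_v))\leq Cv(\varepsilon L)^{-1/2}$. Applying \eqref{eq:szego} to a function $0\leq\psi\leq1$ which is $0$ on $[0,1-2\varepsilon]$ and $1$ on $[1-\varepsilon,\infty)$, we get
\[
N(1,vAW)\leq N(1-\varepsilon,AY_v)+\frac{Cv}{(\varepsilon L)^{1/2}}\leq c_f\Big(\frac v{1-2\varepsilon}\Big)+\frac{Cv}{(\varepsilon L)^{1/2}}+o(v).
\]
Divide by $v$, and let $v\to\infty$, $L\to\infty$ and $\varepsilon\to0$ in this order. It follows that $N(1/v,AW)/v$ and $c_f(v)/v$ have the same upper limit and the same lower limit. Finally, $N(1/v,AW)/v\to\ell$ is equivalent to $k\,\mu(k,AW)\to\ell$.
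\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}(2)]
Both conditions imply finite upper density, the second one by Theorem~\ref{T:main}. Since $f(P)W$ and $|f|(P)W$ have the same singular values, it suffices to consider $0\leq f\leq1$.

Suppose that the DOS exists. Let $\sigma_v$ be the image of $\sigma/v$ under $(\lambda,y)\mapsto(\lambda,1/(vy))$, viewed as a measure on $\R\times[0,\infty)$. By \eqref{eq:sigma}, for $g\in C_c(\R)$ and $t>0$ we have, as $v\to\infty$,
\[
\int g\otimes\chi_{[0,t]}\,d\sigma_v=t\,\nu_{vt}(g)\longrightarrow t\int g\,d\nu_P .
\]
Hence $\sigma_v\to\nu_P\otimes dt$ vaguely. The set $\Gamma:=\{(\lambda,t):0\leq t<f(\lambda)\}$ is relatively compact. Its boundary in $\R\times[0,\infty)$ lies in the graph of $f$, which is null for $\nu_P\otimes dt$. Therefore $c_f(v)/v=\sigma_v(\Gamma)\to\int f\,d\nu_P$, and Lemma~\ref{L:counting} gives \eqref{eq:weyl}.

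Conversely, suppose that the limits in the theorem exist. By Lemma~\ref{L:counting}, so does $\ell(f):=\lim_vc_f(v)/v$. By \eqref{eq:sigma},
\[
\nu_v(\{f=1\})\leq c_f(v)/v\leq\nu_v(\supp f).
\]
The family $\{\nu_v\}$ is relatively compact in the vague topology. Let $\nu$ and $\nu'$ be two of its limit points as $v\to\infty$. Given a compact set $K$ and an open set $U\supseteq K$, choose $f$ supported in $U$ and equal to $1$ on a neighbourhood of $K$. The last display gives $\nu(K)\leq\ell(f)\leq\nu'(U)$. By outer regularity $\nu(K)\leq\nu'(K)$, and by symmetry $\nu=\nu'$. Thus $\nu_v$ converges vaguely.
\end{proof}

\section{Roe's index}\label{S:Roe}

Let $M$ be oriented, and let $S$ be a Clifford bundle with grading $\eta$ and Dirac operator $D$. Assume that $M$ and $S$ have bounded geometry. Under Property (F), any sequence of balls $B_{v_i}$ with $v_i\uparrow\infty$ is a regular exhaustion in the sense of Roe. An ultrafilter limit of the averages over these balls defines a functional $\mathfrak m$ on bounded top-degree forms. Applying $\mathfrak m$ to the pointwise trace of the kernel on the diagonal defines a trace $\tau$ on uniformly smoothing operators. Roe's theorem~\cite[Section~8]{Roe} states that
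\begin{equation}\label{eq:roe}
\dim_\tau(\operatorname{Ind}D)=\tau(\eta e^{-tD^2})=\mathfrak m(\mathbf I(D)),\qquad t>0,
\end{equation}
where $\mathbf I(D)$ is the Atiyah--Singer integrand. In~\cite{HM} and~\cite[Chapter~6]{H}, this index is expressed as a Dixmier trace assuming Property (D) and the existence of a DOS for both graded parts of $D^2$. Property (F) alone suffices.

\begin{thm}
In this setting, let $M$ have Property (F). For every extended limit $\omega$ and every $t>0$,
\[
\Tr_\omega(\eta e^{-tD^2}M_w)=\omega\Big(\Big\{\frac1{\log(n+2)}\int_{B_{n+1}}w\,\mathbf I(D)\Big\}_{n\geq0}\Big).
\]
This number equals $\dim_\tau(\operatorname{Ind}D)$ for a trace $\tau$ as above, which depends on $\omega$.
\end{thm}
\begin{proof}
Put $T:=\eta e^{-tD^2}=A_+-A_-$, where $A_\pm:=\frac12(1\pm\eta)e^{-tD^2}\geq0$. By Corollary~\ref{C:rapid} with $P=D$, we have $A_\pm^{1/2}M_w\in\Lc_{1,\infty}$. Hence Theorem~\ref{T:abstract} applies to $T$ and $W=M_w$. Since \eqref{eq:roe} holds for every sequence $v_i\uparrow\infty$ and every free ultrafilter,
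\[
\tau_v(T)=\frac1v\int_{B_v}\mathbf I(D)+o(1),\qquad v\to\infty.
\]
The form $\mathbf I(D)$ is bounded, so Fubini's theorem gives
\[
\int_1^n\Big(\int_{B_v}\mathbf I(D)\Big)\frac{dv}{v^2}=\int_{B_n}\big(w-\tfrac1n\big)\mathbf I(D)=\int_{B_n}w\,\mathbf I(D)+O(1).
\]
The formula now follows from \eqref{eq:abstract}.

The function $v\mapsto\tau_v(T)$ is real and continuous. By \eqref{eq:abstract}, $\Tr_\omega(TM_w)$ lies between its lower and upper limits. It is therefore the limit of $\tau_{v_i}(T)$ along some sequence $v_i\uparrow\infty$. Apply \eqref{eq:roe} to this sequence.
\end{proof}

\section{An example with fast volume growth}\label{S:example}

In this section we prove Theorem~\ref{T:sharp}. We change the flat metric on a cylinder conformally along long and very thin strips. This creates shortcuts which alter the balls, while it barely affects the Laplacian.

\subsection{The metric}
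Let $M=\R\times\R/\Z$, with coordinates $(x,y)$, $|y|\leq\frac12$, and basepoint $(0,0)$. Let $g_0$ be the flat metric and $|\cdot|_0$ the flat area. Choose $0<\delta_j\leq\frac14$ and numbers $a_j$, $j\geq1$, such that
\[
a_1\geq10,\qquad a_{j+1}\geq2b_j+12,\qquad\text{where }b_j:=a_j+a_j/\delta_j .
\]
Let $Z$ be the union of the rectangles $Z_j:=[a_j-\varepsilon_j,b_j+\varepsilon_j]\times[-\varepsilon_j,\varepsilon_j]$. Here $0<\varepsilon_j\leq\delta_j$ are so small that $|Z|_0\leq\frac12$ and \eqref{eq:small} below holds. Using products of bump functions, choose a smooth $\rho:M\to(0,1]$ such that
\[
\rho=1\text{ outside }Z,\qquad\rho(x,y)\geq\rho(x,0),\qquad\int_{a_j}^{b_j}\rho(x,0)^{1/2}\,dx\leq\delta_j .
\]
Put $g:=\rho g_0$ and $\ell(x):=\int_0^x\rho(t,0)^{1/2}dt$. Then $\ell$ is an increasing bijection of $\R$, and
\begin{equation}\label{eq:distance}
|\ell(x)|\leq r(x,y)\leq|\ell(x)|+|y|.
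\end{equation}
Thus $g$ is complete. The $g$-area of a set differs from its flat area by at most $\frac12$, so the volume is infinite.

\begin{lem}\label{L:geometry}
\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that each $R\geq2$ satisfies either $V(R+1)\leq CV(R)$, or $V(R+1)\leq C\delta_j^{-1}V(R)$ for some $j$ with $a_j\leq2R$.
\item On the strip $\Sigma_j:=[a_j,b_j]\times[-\delta_j,\delta_j]$, which has flat area $2a_j$, we have $w\geq1/(9a_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $X:=\ell^{-1}$, so that $X(R)\geq R$ and $X(-R)=-R$ for $R\geq0$. By \eqref{eq:distance}, $V(R+1)\leq2X(R+1)$ and $V(R)\geq X(R-1)$. Outside the intervals $I_j:=[a_j-1,b_j+1]$ we have $\ell'=1$, and the gaps between them have length at least $10$. If $[X(R-1),X(R+1)]$ meets no $I_j$, then it has length $2$, and the first alternative holds. If it meets $I_j$, then it is contained in $[a_j-3,b_j+3]$, and $R\geq\ell(a_j-1)-1\geq a_j/2$. The second alternative follows.

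(2) By \eqref{eq:distance}, we have $r\leq R_j:=\ell(a_j)+2\delta_j$ on $\Sigma_j$. The part of $B(x_0,R_j)$ with $x\leq a_j+1$ lies in $\{|x|\leq a_j+1\}$, so it has area at most $2a_j+2$. Any other point of this ball is joined to the circle $\{x=a_j\}$ by a path of $g$-length at most $2\delta_j\leq\frac12$. Since $g=g_0$ outside $Z$, this path meets $Z_j$ and no other rectangle, and it ends within flat distance $2\delta_j$ of $Z_j$. The point therefore lies in $\{a_j+1<x\leq b_j+1,\ |y|\leq3\delta_j\}$, which has area at most $6a_j$. Hence $1+V(R_j)\leq8a_j+3\leq9a_j$.
\end{proof}

\subsection{The Laplacian}
Let $P:=-\Delta_g$ and $P_0:=-\Delta_{g_0}$. In dimension two, $\Delta_g=\rho^{-1}\Delta_{g_0}$. Multiplication by $\rho^{1/2}$ is a unitary $U:L_2(M,g)\to L_2(M,g_0)$ which commutes with multiplication operators. By Fourier analysis, for measurable $\Omega\subseteq M$,
\[
\|M_{\chi_\Omega}f(P_0)\|_2^2=|\Omega|_0\,\nu_{P_0}(|f|^2),\qquad\text{where }\nu_{P_0}(f)=\frac1{2\pi}\sum_{k\in\Z}\int_\R f(\xi^2+4\pi^2k^2)\,d\xi .
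\]
Put $\mathcal R_0:=(1+P_0)^{-1}$. Since $(1+\lambda)^{-2}$ is $\nu_{P_0}$-integrable, we can take $|Z|_0$ so small that
\begin{equation}\label{eq:small}
\|M_{\chi_Z}\mathcal R_0\|_2\leq\tfrac12 .
\end{equation}

\begin{lem}\label{L:perturb}
For real $f\in C_c^1(\R)$, the operator $K_f:=Uf(P)U^*-f(P_0)$ is Hilbert--Schmidt. Moreover, $P$ admits a DOS, which equals $\nu_{P_0}$.
\end{lem}
\begin{proof}
By \eqref{eq:small}, the operator $P_0+M_\rho=(1-M_{1-\rho}\mathcal R_0)(1+P_0)$ has a bounded inverse $\mathcal R$, and $\mathcal R-\mathcal R_0=\mathcal RM_{1-\rho}\mathcal R_0\in\Lc_2$. For $\xi\in L_2(M,g)$, the function $u:=\mathcal R(\rho\xi)$ lies in $L_2(M,g)$ and solves $(1-\Delta_g)u=\xi$. As $g$ is complete, $\Delta_g$ is essentially self-adjoint on $C_c^\infty(M)$, and so $u=(1+P)^{-1}\xi$. Thus
\[
U(1+P)^{-1}U^*=M_{\rho^{1/2}}\mathcal RM_{\rho^{1/2}}.
\]
Since $0\leq1-\rho^{1/2}\leq\chi_Z$, this differs from $\mathcal R_0$ by an element of $\Lc_2$. On $[0,\infty)$, $f(\lambda)$ is a Lipschitz function of $(1+\lambda)^{-1}$, so (T4) gives $K_f\in\Lc_2$. It follows that, uniformly in $\Omega$,
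\begin{equation}\label{eq:HS}
\|M_{\chi_\Omega}f(P)\|_2=\big(|\Omega|_0\,\nu_{P_0}(f^2)\big)^{1/2}+O(1).
\end{equation}
Taking $\Omega=B_v$ gives $\nu_v(f^2)\to\nu_{P_0}(f^2)$. Every non-negative function in $C_c(\R)$ is a uniform limit of such squares with supports in a fixed compact set. Hence $\nu_v\to\nu_{P_0}$ vaguely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Fix $f\in C^1_c(-1,1)$ with $0\leq f\leq1$ and $f(0)=1$, and put $T_j:=M_{\chi_{\Sigma_j}}f(P)$. The range of $f(P_0)$ consists of functions that do not depend on $y$, so $\|M_{\chi_{\Sigma_j}}f(P_0)\|\leq(2\delta_j)^{1/2}$. Also $\|M_{\chi_{\Sigma_j}}K_f\|\to0$, because $K_f$ is compact. Together with \eqref{eq:HS}, this gives, as $j\to\infty$,
\[
\|T_j\|\leq(2\delta_j)^{1/2}+o(1),\qquad\|T_j\|_2^2=\big(2\nu_{P_0}(f^2)+o(1)\big)a_j .
\]
Suppose that $\limsup_kk\,\mu(k,f(P)M_w)<K<\infty$. Then $N(t,M_wf(P))\leq K/t$ for small $t$. By Lemma~\ref{L:geometry}(2), for large $j$ and all $0<t\leq1$,
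\[
N(t,T_j)\leq N\big(t/(9a_j),M_wf(P)\big)\leq9Ka_j/t .
\]
Since $\|T_j\|\leq1$, we obtain $\|T_j\|_{1,\infty}\leq9Ka_j$. Now \eqref{eq:interp} yields
\begin{equation}\label{eq:obstruction}
0<\nu_{P_0}(f^2)\leq9K\liminf_{j\to\infty}(2\delta_j)^{1/2}.
\end{equation}

For the first metric, take $\delta_j=4^{-j}$, and take $a_j$ so large that $\gamma\geq4^j$ on $[a_j/2,\infty)$. Lemma~\ref{L:geometry}(1) gives $V(R+1)=O(\gamma(R)V(R))$. No finite $K$ satisfies \eqref{eq:obstruction}, so $f(P)M_w\notin\Lc_{1,\infty}$.

For the second metric, take $\delta_j=\delta$ for all $j$. Lemma~\ref{L:geometry}(1) gives Property (E). By \eqref{eq:obstruction},
\[
\limsup_{k\to\infty}k\,\mu(k,f(P)M_w)\geq\frac{\nu_{P_0}(f^2)}{9(2\delta)^{1/2}} .
\]
For small $\delta$, this exceeds $\int|f|\,d\nu_P=\nu_{P_0}(f)$.
\end{proof}

\section{Discrete metric spaces}\label{S:discrete}

Let $X$ be an infinite metric space whose balls are finite, and let $r_0<r_1<\cdots$ be the values of $d(x_0,\cdot)$. The main theorem of~\cite{AHMSZ} and~\cite[Chapter~5]{H} gives the following formula for Dixmier traces. It assumes Property~(C), which says that $|B(x_0,r_{k+1})|/|B(x_0,r_k)|\to1$. In fact no growth condition is needed, so that regular trees and the Cayley graphs of all finitely generated infinite groups are covered.

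\begin{thm}
Let $w:X\to(0,\infty)$ be a non-increasing function of $d(x_0,\cdot)$ with $M_w\in\Lc_{1,\infty}$, and let $T$ be a bounded operator on $\ell_2(X)$. For every continuous trace $\varphi$ on $\Lc_{1,\infty}$,
\[
\varphi(TM_w)=\varphi(M_w)\lim_{k\to\infty}\frac{\Tr(TM_{\chi_{B(x_0,r_k)}})}{|B(x_0,r_k)|},
\]
provided that the limit exists.
\end{thm}
\begin{proof}
Let $c$ be the limit and let $W=M_w$. Since $W\in\Lc_{1,\infty}$, Theorem~\ref{T:abstract} applies to every bounded operator, and in particular to $T-c$. For large $v$, the sets $\{w\geq1/v\}$ are balls around $x_0$. They exhaust $X$, and they have at most $v\|W\|_{1,\infty}$ points. Hence $\tau_v(T-c)\to0$, and Lemma~\ref{L:traces} gives $\varphi((T-c)W)=0$.
\end{proof}

\end{document}
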